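# Grothendieck topologies and deformation theory in tensor categories

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**0.1.** Let $A$ be a quasi-coherent sheaf of associative algebras on a separated scheme $X$. Gaitsgory [Ga2, Theorem 4.1.2] proved that first-order deformations of $A$ are torsors on a site $C_X(A)$, and that the prolongations of a deformation to the next order are the global sections of a gerbe. His theorem proceeds one order at a time. Is there a single object that describes the deformations of all orders, and what must be assumed about the space, the algebra and the base for it to exist?

**0.2.** We show that a dg Lie algebra does this, with no geometric hypothesis and in every characteristic. Let $k$ be a commutative ring and $\mathcal A$ a $k$-linear abelian symmetric monoidal category with right exact tensor product. Let $A$ be an algebra in $\mathcal A$ over any operad.

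1. There is a dg Lie algebra $\mathfrak g$ over $k$ whose Deligne groupoid is the groupoid of deformations of $A$, to all orders and in any number of parameters (Theorem 4.1.2). This applies to quasi-coherent algebras on any scheme and to sheaves of algebras on any site.
2. The same holds for algebras over PROPs, such as coalgebras and Hopf algebras (4.3). With a curvature term, it holds for liftings along nilpotent thickenings that need not split (Theorem 2.3.1 and 4.4).
3. The gerbe of prolongations exists in this generality, on a site that involves no localization in $X$ (Theorem 4.1.2).
4. For associative algebras on a quasi-compact separated scheme, the cohomology of $\mathfrak g$ is Gaitsgory's cohomology in all degrees (Theorem 3.2). For flat associative algebras on an arbitrary scheme, the obstructions lie in $\operatorname{Ext}^2$ of the category of *quasi-coherent* bimodules (Theorem 3.3). This group can be strictly smaller than its sheaf-theoretic counterpart (4.5).

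The first step is to embed $\mathcal A$ in a tensor category with enough projectives, in such a way that $\mathcal A$ is closed under extensions. A deformation of $A$ is an iterated extension of copies of $A$, so the embedding does not change the deformation problem. The second step is to resolve $A$ by a free algebra in the larger category and to perturb the differential.

**0.3.** Section 1 constructs the embedding. Section 2 classifies filtered algebras with a prescribed associated graded algebra, and defines $\mathfrak g$. Section 3 computes the cohomology of $\mathfrak g$ for associative algebras. Section 4 contains the main theorem and its consequences.

**0.4.** The results have the following limits. When $k$ does not contain $\mathbb Q$, the divided square $\xi\mapsto\xi^2$ and the gauge group are part of the structure of $\mathfrak g$, as they are for the Hochschild complex. The algebra $\mathfrak g$ depends on a resolution. For a general operad we identify its cohomology only in degrees $\le1$, and show that $H^2$ is a complete obstruction group. We do not treat dg bases.

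**0.5.** The closest result is Hinich's [Hi2], which constructs a dg Lie algebra for a sheaf of algebras over an operad. It assumes a ground field of characteristic zero, enough points, a finite hypercovering, and the vanishing of $H^{>0}(U,A)$ on all objects $U$ of the site. It also allows dg algebras and dg bases. For ordinary algebras and bases, Theorem 4.1.2 removes all four assumptions.

Pridham [Pr1, Pr2] treats sheaves of algebras on sites with enough points, as well as Hopf algebras, in any characteristic. He uses simplicial deformation complexes, which give dg Lie algebras in characteristic zero. Over a field of characteristic zero, every formal moduli problem comes from a dg Lie algebra [Pr3, Lu]; in characteristic $p$ that classification uses partition Lie algebras [BM]. For $L_\infty$-algebras governing structures over PROPs in characteristic zero, see [MV, GY]. Wise [Wi] proved the gerbe theorem for commutative rings in a topos, following [Qu, Il, Ga1, Ga2].

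Several ingredients are borrowed. Perturbation of a free resolution is due to Halperin, Schlessinger and Stasheff [HS, SS]; see also [Hi1]. Enlarging an abelian category to obtain resolutions is classical, and is used in deformation theory in [LV]. Gauge groups of our kind are studied in [Ve]. The crossed module in 4.1.2 is the analogue for algebras of the familiar Yoneda obstruction to deforming a module; compare [BP]. The device of 4.3 resembles Illusie's treatment of group schemes by diagrams [Il]. The example in 4.5 is modelled on Verdier's in SGA 6, Exposé II, Appendix I.

## 1. Preliminaries on tensor categories

**1.0.** We fix a commutative ring $k$ and use universes freely. Formulas written with elements stand for identities between morphisms.

**1.1.** A *tensor category* is a $k$-linear abelian symmetric monoidal category $\mathcal A$ whose product is $k$-bilinear and right exact in each variable. An object is *flat* if tensoring with it is exact. Examples are $QCoh(X)$ for any $k$-scheme $X$, and the category of modules over a sheaf of commutative $k$-algebras on any site.

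An *operad* $P$ is a symmetric operad with any set of colours, either in $\mathcal A$ or in $k$-modules. Nullary operations are allowed. An algebra has one underlying object for each colour. We treat this family as a single object, and read exactness and projectivity colour by colour.

Finite limits of algebras are computed on underlying objects. By right exactness, so are quotients by congruences. Thus algebras form a Barr-exact category, and they satisfy effective descent along *surjections*, by which we mean epimorphisms of underlying objects.

**1.2.** We use the following facts about a small abelian category $\mathcal C$ [KS, §8.6 and Theorem 15.3.1], together with their duals for $\operatorname{Pro}(\mathcal C)$.

- $\operatorname{Ind}(\mathcal C)$ is a Grothendieck category. Its morphisms can be represented levelwise, and kernels and cokernels are computed levelwise.
- $\mathcal C\to\operatorname{Ind}(\mathcal C)$ is exact and fully faithful, and its image is closed under extensions.
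- $D^b(\mathcal C)\to D^b(\operatorname{Ind}(\mathcal C))$ is fully faithful.

Regard $\mathcal A$ as small in one universe and $\operatorname{Pro}(\mathcal A)$ as small in the next. Put
$$\widehat{\mathcal A}=\operatorname{Ind}(\operatorname{Pro}(\mathcal A)).$$

**1.2.1. Proposition.** *The category $\widehat{\mathcal A}$ is a Grothendieck tensor category with enough projectives, and its product preserves colimits in each variable. The embedding $\mathcal A\to\widehat{\mathcal A}$ is exact, fully faithful and symmetric monoidal. Its image is closed under extensions.*

*Proof.* Extend the product levelwise, first to pro-objects and then to ind-objects. It remains right exact because cokernels are levelwise. On $\widehat{\mathcal A}$ it also preserves filtered colimits, hence all colimits.

The opposite of $\operatorname{Pro}(\mathcal A)$ is a Grothendieck category, so $\operatorname{Pro}(\mathcal A)$ has enough projectives. If $W$ is one of them, then $\operatorname{Hom}(W,-)$ commutes with filtered colimits in $\widehat{\mathcal A}$ and is therefore exact there. These $W$ generate $\widehat{\mathcal A}$. The other assertions follow by applying 1.2 twice. QED

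An operad in $k$-modules defines an operad in $\widehat{\mathcal A}$, by tensoring with the unit object. So in either case of 1.1 we have free algebras in $\widehat{\mathcal A}$:
$$P\langle V\rangle=\bigoplus_n\bigl(P(n)\otimes V^{\otimes n}\bigr)_{\Sigma_n}.$$

**1.2.2. Lemma.**

1. *Flat objects of $\mathcal A$ are flat in $\widehat{\mathcal A}$. If every object of $\mathcal A$ is a quotient of a flat one, then the projectives of $\widehat{\mathcal A}$ are flat.*
2. *Let $A\in\mathcal A$. Suppose that every exact sequence $0\to K\to E\to A\to0$ in $\mathcal A$ stays exact after tensoring with any object. Then the same is true in $\widehat{\mathcal A}$.*

*Proof.* (1) Since kernels are levelwise, any pro-system of flat objects is flat in $\widehat{\mathcal A}$. Let $W$ be projective in $\operatorname{Pro}(\mathcal A)$. Every map from $W$ to an object of $\mathcal A$ lifts to a flat cover of that object. So the flat objects are cofinal in the canonical pro-system representing $W$, and $W$ is flat. Every projective of $\widehat{\mathcal A}$ is a summand of a sum of such objects.

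(2) An epimorphism onto $A$ in $\operatorname{Pro}(\mathcal A)$ is a cofiltered limit of epimorphisms onto $A$ in $\mathcal A$. Since $A$ is compact in $\widehat{\mathcal A}$, an epimorphism onto $A$ in $\widehat{\mathcal A}$ is a filtered colimit of epimorphisms onto $A$ in $\operatorname{Pro}(\mathcal A)$. Now tensor levelwise. QED

## 2. Resolutions of filtered algebras

**2.0.** In this section we work in $\widehat{\mathcal A}$. It is convenient to solve a problem more general than deformation: to find all filtered algebras with a given associated graded algebra.

**2.1.** Fix $N\ge0$. A *filtered object* is a chain $Y=Y^0\supset Y^1\supset\cdots$ with $Y^w=0$ for $w>N$. In a filtered operad or algebra, the structure maps are required to add filtration degrees. A *weighted object* is a direct sum $V=V^0\oplus\cdots\oplus V^N$.

A map from a weighted or filtered object $V$ to a filtered object $Y$ has *order $s$* if it sends $V^w$ into $Y^{w+s}$ for every $w$.

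**2.1.1. Lemma.** *Let $Y''\to Y\to Y'$ be a complex of filtered objects and maps of order $0$, whose associated graded complex is exact at $Y$. Then $Y''^{\,w}\to Y^w\to Y'^{\,w}$ is exact for each $w$. Consequently, if $V$ is weighted and projective, a map $V\to Y$ of order $s$ that vanishes in $Y'$ lifts to a map $V\to Y''$ of order $s$.*

*Proof.* Use descending induction on $w$. The homology at $Y^w$ sits in an exact sequence between the homology at $Y^{w+1}$ and the homology at $\operatorname{gr}^wY$. QED

**2.1.2.** Let $P$ be a filtered operad, and let $G=G^0\oplus\cdots\oplus G^N$ be a graded algebra over $\operatorname{gr}P$. Denote by $\operatorname{Deform}(G)$ the groupoid of filtered $P$-algebras $B$ with an isomorphism $\operatorname{gr}B\simeq G$.

If $G$ lies in $\mathcal A$, then so does every $B^w$, by 1.2.1. In that case the groupoid is the same whether it is formed in $\mathcal A$ or in $\widehat{\mathcal A}$.

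**2.1.3.** Let $V=\bigoplus_{n\ge0}V_n$ be a homologically graded weighted object; the symmetry follows the Koszul sign rule. Filter $P\langle V\rangle$ by letting the $w$-th step be the sum of the images of
$$P(m)^a\otimes V^{w_1}\otimes\cdots\otimes V^{w_m},\qquad a+w_1+\cdots+w_m\ge w.$$
Let $F(V)$ be the quotient by the $(N+1)$-st step.

Filtered homomorphisms out of $F(V)$ correspond to maps of order $0$ out of $V$. Derivations of $F(V)$ of order $s\ge0$ correspond to maps $V\to F(V)$ of order $s$. The algebra $\operatorname{gr}F(V)$ is generated by $V$ over $\operatorname{gr}P$. In homological degrees $<n$, the algebra $F(V)$ agrees with $F(V_{<n})$.

The square of an odd derivation is a derivation, because the cross terms cancel in pairs. This holds over any $k$.

**2.2. Definition.** A *resolution* of $G$ consists of a projective $V$ as above, a derivation $D_0$ of $F=F(V)$ of order $0$ and homological degree $-1$, and a homomorphism $\epsilon:\operatorname{gr}F_0\to G$. We require that, with $d=\operatorname{gr}D_0$, the sequence
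$$\cdots\xrightarrow{d}\operatorname{gr}F_1\xrightarrow{d}\operatorname{gr}F_0\xrightarrow{\epsilon}G\to0$$
be an exact complex.

We call $G$ *admissible* if some epimorphism $U\to G$ of weighted objects extends to a homomorphism $\operatorname{gr}F(U)\to G$.

**2.2.1. Proposition.** *If $G$ is not admissible, then $\operatorname{Deform}(G)$ is empty. If $G$ is admissible, then it has a resolution.*

*Proof.* Given $B\in\operatorname{Deform}(G)$, take $U=\bigoplus_wB^w$ and apply $\operatorname{gr}$ to $F(U)\to B$. This shows that $G$ is admissible.

Now let $G$ be admissible. Choose a projective $V_0$ mapping onto $U$; this defines $\epsilon$. Suppose that $V_{<n}$ and $D_0|_{V_{<n}}$ have been chosen. For each $w$, choose a projective $V_n^w$ mapping onto the cycles of the augmented complex in $\operatorname{gr}^wF_{n-1}$. Lift this map to $D_0:V_n^w\to F_{n-1}^w$. The identities $d^2=0$ and $\epsilon d=0$ hold on generators, hence everywhere. The complex is now exact in degree $n-1$. QED

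**2.3. The Deligne groupoid.** Fix a resolution. Let $\mathfrak l^r$ be the module of derivations of $F$ that have order $1$ and lower the homological degree by $r$. Then $\mathfrak l$ is a nilpotent curved dg Lie algebra, with differential $[D_0,-]$ and curvature $D_0^2\in\mathfrak l^2$.

The *gauge group* $\mathcal G$ consists of the degree-preserving filtered algebra endomorphisms $g$ of $F$ with $\operatorname{gr}g=1$. These are invertible because the filtration is finite. The map $g\mapsto(g-1)|_V$ is a bijection $\mathcal G\to\mathfrak l^0$.

The objects of $\operatorname{Del}(\mathfrak l)$ are the solutions $\xi\in\mathfrak l^1$ of the Maurer–Cartan equation
$$D_0^2+[D_0,\xi]+\xi^2=0.$$
Equivalently, they are the differentials $D=D_0+\xi$. A morphism $D\to D'$ is an element $g\in\mathcal G$ with $gD=D'g$. Two such elements $g,g'$ are identified if
$$(g-g')|_{V_0}=D'h\quad\text{for some }h:V_0\to F_1\text{ of order }1.$$
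The proof below shows that this relation is compatible with composition.

**2.3.1. Theorem.** *The assignment $D\mapsto H_0(F,D)$ is an equivalence $\operatorname{Del}(\mathfrak l)\to\operatorname{Deform}(G)$. Moreover, $(F,D)$ has no homology in positive degrees.*

*Proof.* By 2.1.1, each complex $(F^w,D)$ has homology only in degree $0$. So there are exact sequences
$$0\to H_0(F^{w+1})\to H_0(F^w)\to G^w\to0.$$
Since $DF_1$ is an ideal in $F_0$, it follows that $B=H_0(F,D)$ is an object of $\operatorname{Deform}(G)$. Let $\pi:F_0\to B$ be the projection. Lemma 2.1.1 applies at every place of the complex augmented by $\pi$. We write $B',\pi'$ for the data attached to a second differential $D'$.

*The functor is well defined and faithful.* Elements $g,g'$ induce the same map $B\to B'$ if and only if $\pi'(g-g')$ vanishes on $V_0$. The map $g-g'$ has order $1$. By 2.1.1, the vanishing is equivalent to the relation in 2.3.

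*The functor is full.* Let $f:B\to B'$ be a morphism. The map $f\pi-\pi'$ has order $1$ on $V_0$, so it equals $\pi'u$ for some $u:V_0\to F_0$ of order $1$. Put $g=1+u$ on $V_0$. Then $\pi'g=f\pi$ on $F_0$.

Suppose that $g$ is defined on $F(V_{<n})$ and satisfies $gD=D'g$ there. The map
$$z=gD-D':V_n\to F_{n-1}$$
has order $1$. If $n=1$, then $\pi'z=f\pi D-\pi'D'=0$. If $n\ge2$, then $D'z=gD^2-D'^2=0$. In either case $z=D'u$ for some $u:V_n\to F_n$ of order $1$. Put $g=1+u$ on $V_n$. Then $D'g=gD$ on $V_n$, hence on $F(V_{\le n})$. The resulting $g\in\mathcal G$ induces $f$.

*The functor is essentially surjective.* Let $B\in\operatorname{Deform}(G)$. Lift $V_0\to G$ to a map $V_0\to B$ of order $0$. This gives a homomorphism $\pi:F_0\to B$ with $\operatorname{gr}\pi=\epsilon$.

Suppose that $D$ is defined on $F(V_{<n})$, with $\operatorname{gr}D=d$, $D^2=0$ and $\pi D=0$. Let $\partial$ be the differential of the augmented complex
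$$F_{n-1}\to\cdots\to F_0\to B\to0.$$
Its associated graded complex is exact to the right of $F_{n-1}$. The map $z=\partial D_0|_{V_n}$ has order $1$, and $\partial z=0$. By 2.1.1, $z=\partial u$ for some $u:V_n\to F_{n-1}$ of order $1$. Put $D=D_0-u$ on $V_n$. The three conditions hold on $V_n$, hence on $F(V_{\le n})$.

We obtain an object $D$ of $\operatorname{Del}(\mathfrak l)$ and a map $H_0(F,D)\to B$. It is the identity of $G$ on associated graded algebras, so it is an isomorphism. QED

**2.3.2. Remark.** Suppose that $k\supset\mathbb Q$. Then $\xi^2=\frac12[\xi,\xi]$ and $\mathcal G=\exp\mathfrak l^0$. An automorphism $\exp a$ of $(F,D)$ is trivial on $H_0$ if and only if $a$ induces zero on $H_0$.

This happens exactly when $a=[D,h]$ with $h\in\mathfrak l^{-1}$: one solves $Dh=a-hD$ on $V_0,V_1,\dots$ successively, using 2.1.1. So $\operatorname{Del}(\mathfrak l)$ is the usual Deligne groupoid, in which the stabilizer of $D$ is divided by $\exp[D,\mathfrak l^{-1}]$.

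**2.4. The dg Lie algebra of an algebra.** Let $P$ be an unfiltered operad and $A$ a $P$-algebra in $\mathcal A$. For $N=0$ every algebra is admissible. So 2.2.1 gives a resolution $\epsilon:(F,d)\to A$ with $F=P\langle V\rangle$. Define
$$\mathfrak g=\operatorname{Der}(F,F),\qquad\mathfrak g^r=\prod_n\operatorname{Hom}(V_n,F_{n-r}),$$
with the commutator bracket and the differential $[d,-]$.

**2.4.1. Lemma.** *The map $\mathfrak g\to\operatorname{Der}(F,A)=\operatorname{Hom}(V,A)$ is a quasi-isomorphism.*

*Proof.* It is surjective because $V$ is projective. Its kernel is $\operatorname{Der}(F,\mathfrak a)$, where $\mathfrak a=\ker\epsilon$ is acyclic. For a cocycle $\theta$ in the kernel, we solve $[d,h]=\theta$ on $V_n$ by induction on $n$. At each step the equation asks for a lift through $d$ of a map from $V_n$ to the cycles of $\mathfrak a$. Such a lift exists. QED

## 3. $A$-bimodules and the cohomology of $\mathfrak g$

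**3.0.** In this section $P$ is the operad of unital associative algebras. For an algebra $E$, put $I_E=\ker(E\otimes E\to E)$.

If $E$ is the tensor algebra on $U$, then $I_E\simeq E\otimes U\otimes E$, through the map
$$e\otimes u\otimes e'\mapsto eu\otimes e'-e\otimes ue'.$$
The sequence $0\to I_E\to E\otimes E\to E\to0$ splits both as left modules and as right modules.

In particular,
$$L=A\otimes_FI_F\otimes_FA\simeq A\otimes V\otimes A$$
is a complex of projective $A$-bimodules in $\widehat{\mathcal A}$. By 2.4.1,
$$H^i(\mathfrak g)=H^i\operatorname{Hom}_{A\text{-}A}(L,A).$$

**3.1. Lemma.** *Let $M$ be an $A$-bimodule in $\mathcal A$, and let $T$ be a complex of such bimodules in non-negative homological degrees. Then $\operatorname{Ext}^i(T,M)$ is the same for bimodules in $\mathcal A$ and for bimodules in $\widehat{\mathcal A}$.*

*Proof.* By truncation we may assume that $T$ is bounded. Let $\mathcal M$ and $\widehat{\mathcal M}$ be the two categories of bimodules. By 1.2 we may replace $\mathcal M$ by $\operatorname{Pro}(\mathcal M)$.

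There is an exact functor $\operatorname{Pro}(\mathcal M)\to\widehat{\mathcal M}$. For $W$ projective in $\operatorname{Pro}(\mathcal A)$, the object $A\otimes W\otimes A$ is projective in both categories. In both, its maps to $M$ are $\operatorname{Hom}(W,M)$. Every object of $\operatorname{Pro}(\mathcal M)$ is a quotient of such an object. A resolution of $T$ by these objects therefore computes both groups. QED

**3.2.** Let $\mathcal A$ be either the category of modules on a ringed site, or $QCoh(X)$ with $X$ quasi-compact and separated. In both cases every object is a quotient of a flat one; for the second case see [AJL, Proposition 1.1].

Choose a simplicial resolution $E_\bullet\to A$ in $\mathcal A$, in which $E_n$ is the tensor algebra on a flat object $U_n$ and surjects onto the $n$-th matching object. It is constructed by adding flat generators one degree at a time. Write $\mathsf N$ for normalized chains. The *cotangent complex* is
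$$T=\mathsf N\bigl(A\otimes_{E_\bullet}I_{E_\bullet}\otimes_{E_\bullet}A\bigr).$$

Recall that the objects of $C_X(A)$ are pairs $(U,E)$, where $U$ belongs to the Zariski site of $X$ and $E$ is a quasi-coherent algebra over $A|_U$. Coverings combine Zariski coverings with surjections of algebras. For a bimodule $M$, the sheaf $\Im(M)$ sends $(U,E)$ to $\operatorname{Der}(E,M|_U)$.

**Theorem.** *For all $i$ there is an isomorphism $H^i(\mathfrak g)\simeq\operatorname{Ext}^i(T,A)$, where Ext is taken among bimodules in $\mathcal A$. If $\mathcal A=QCoh(X)$, this group is $H^i(C_X(A),\Im(A))$.*

*Proof.* The shuffle product makes $\mathsf NE_\bullet$ a dg algebra with a surjective quasi-isomorphism to $A$. By induction on generators, $\epsilon$ lifts to a map of dg algebras $F\to\mathsf NE_\bullet$, which is a quasi-isomorphism.

By 1.2.2(1), the complexes $F$, $I_F$, $\mathsf NE_\bullet$ and $\mathsf NI_{E_\bullet}$ consist of flat objects of $\widehat{\mathcal A}$. They vanish in negative degrees, so tensor products preserve quasi-isomorphisms between them. By the Eilenberg–Zilber theorem, $F\otimes F\to\mathsf N(E_\bullet\otimes E_\bullet)$ is a quasi-isomorphism. Hence so is $I_F\to\mathsf NI_{E_\bullet}$. For the same reasons, so is each shuffle map
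$$A\otimes F^{\otimes p}\otimes I_F\otimes F^{\otimes q}\otimes A\longrightarrow
\mathsf N\bigl(A\otimes E_\bullet^{\otimes p}\otimes I_{E_\bullet}\otimes E_\bullet^{\otimes q}\otimes A\bigr).$$

As $p$ and $q$ vary, these maps form a map of two-sided bar complexes. The bar complexes resolve $L$ and $T$, because $I_F$ and $I_{E_n}$ have the form given in 3.0. So $L\to T$ is a quasi-isomorphism, and the first assertion follows from 3.1.

Now let $\mathcal A=QCoh(X)$. We use two results of [Ga2]. The functor $\Im$ is exact (3.3.1 there). For a flat algebra $E$ one has $H^q(C_X(E),\Im(M))=\operatorname{Ext}^q(I_E,M)$, computed among quasi-coherent bimodules (2.5, 3.4.3 and 3.5.1 there). Hence
$$H^q\bigl((X,E_n),\Im(M)\bigr)=\operatorname{Ext}^q_{QCoh(X)}(U_n,M).$$

Suppose that $M$ is an injective quasi-coherent $A$-bimodule and $q>0$. A class in this group is represented by a cocycle of
$$\operatorname{Hom}(W_\bullet,M)=\operatorname{Hom}_{A\text{-}A}(A\otimes W_\bullet\otimes A,M)$$
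for some flat resolution $W_\bullet\to U_n$. Since $U_n$ is flat, this complex is exact in positive degrees. So the group vanishes.

The hypercovering $(X,E_\bullet)$ therefore identifies $R\Gamma(C_X(A),\Im(M))$ with $\operatorname{Hom}_{A\text{-}A}(T,M)$. Apply this to an injective resolution of $A$. QED

**3.3.** On a general scheme there need not be enough flat quasi-coherent sheaves, so the preceding argument is unavailable. The degrees needed for deformation theory can still be computed.

**Theorem.** *Let $X$ be any scheme, let $\mathcal A=QCoh(X)$, and let $A$ be flat. Then $H^i(\mathfrak g)\simeq\operatorname{Ext}^i_{qc}(I_A,A)$ for $i\le2$, where $\operatorname{Ext}_{qc}$ is Yoneda Ext among quasi-coherent bimodules.*

*Proof.* By 3.0 and 3.1, it suffices to prove that $H_0(L)=I_A$ and $H_1(L)=H_2(L)=0$.

Put $E=F_0$ and $K=\ker(E\to A)$. The hypothesis of 1.2.2(2) holds, as one checks on stalks. So $0\to K\to E\to A\to0$ stays exact after tensoring with any object of $\widehat{\mathcal A}$.

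For a right $E$-module $Y$ and a left $E$-module $Z$, consider
$$\beta_{Y,Z}:Y\otimes V_0\otimes Z\to Y\otimes Z,\qquad y\otimes v\otimes z\mapsto yv\otimes z-y\otimes vz.$$
Its cokernel is $Y\otimes_EZ$. By 3.0 it is a monomorphism if $Y=E$ or $Z=E$.

Take $Y=A$ and let $Z$ run through $K,E,A$. The snake lemma gives
$$\ker\beta_{A,K}=0,\qquad\ker\beta_{A,A}\xrightarrow{\ \sim\ }A\otimes_EK=K/K^2.$$
The universal derivation $\delta$ satisfies $\beta(\delta\kappa)=\kappa\otimes1-1\otimes\kappa$. So $-\delta$ is inverse to this isomorphism, and we obtain an exact sequence
$$0\to K/K^2\xrightarrow{\delta}L_0\to I_A\to0.\tag{1}$$
Next take $Z=K$ and let $Y$ run through $K,E,A$. Since $\ker\beta_{A,K}=0$, the snake lemma shows that $K\otimes_EK\to K$ is a monomorphism.

Let $\mathfrak a=\ker(F\to A)$, an acyclic complex with $\mathfrak a_0=K$. The chain map $\delta:\mathfrak a/\mathfrak a^2\to L$ is an isomorphism in positive degrees. Indeed, passing to the quotient kills the words with two or more letters of positive degree, and reduces $E\otimes V_n\otimes E$ to $A\otimes V_n\otimes A$. Together with (1), this gives
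$$H_0(L)=I_A,\qquad H_n(L)=H_{n-1}(\mathfrak a^2)\quad(n\ge1).$$

The sequence $\mathfrak a_2\to\mathfrak a_1\to\mathfrak a_0\to0$ is exact. By right exactness, each complex $\mathfrak a_p\otimes_E\mathfrak a$ has $H_0=H_1=0$. The same then holds for $\mathfrak a\otimes_E\mathfrak a$. The multiplication $\mathfrak a\otimes_E\mathfrak a\to\mathfrak a^2$ is an epimorphism of complexes, and we have shown that it is an isomorphism in degree $0$. The long exact sequence gives $H_0(\mathfrak a^2)=H_1(\mathfrak a^2)=0$. QED

## 4. Deformation theory

**4.0.** We return to an arbitrary tensor category $\mathcal A$, an arbitrary operad $P$ and a $P$-algebra $A$. The algebras $F$ and $\mathfrak g$ are those of 2.4.

**4.1.0.** A *test ring* is an augmented commutative $k$-algebra $R=k\oplus\mathfrak m$ such that $\mathfrak m$ is nilpotent and each $\mathfrak m^w/\mathfrak m^{w+1}$ is free of finite rank over $k$. If $k$ is a field, these are the Artin local $k$-algebras with residue field $k$.

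A *small extension* is a surjection $R'\to R$ of test rings whose kernel $J$ satisfies $\mathfrak m'J=0$. The $k$-module $J$ is then finitely generated and projective.

**4.1.1. Definition.** The groupoid $\operatorname{Deform}_R(A)$ consists of the $(P\otimes R)$-algebras $B$ in $\mathcal A$, with an isomorphism $B/\mathfrak mB\simeq A$, for which all the maps
$$A\otimes\mathfrak m^w/\mathfrak m^{w+1}\to\mathfrak m^wB/\mathfrak m^{w+1}B$$
are isomorphisms. For $R=k[t]/t^{i+1}$ this is the groupoid $\operatorname{Deform}^i(A)$ of [Ga2]. A *prolongation* of $B$ along $R'\to R$ is a deformation $B'$ over $R'$ with an isomorphism $B'\otimes_{R'}R\simeq B$ of deformations.

Let $C(A)$ be the site of $P$-algebras in $\mathcal A$ over $A$, with surjections as coverings. For an $A$-module $M$, let $\Im(M)$ be the sheaf $E\mapsto\operatorname{Der}(E,M)$. It is represented by the split square-zero extension $A\oplus M$.

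**4.1.2. Theorem.**

1. *For every test ring $R$, the assignment $\xi\mapsto H_0(F\otimes R,d+\xi)$ is an equivalence*
$$\operatorname{Del}(\mathfrak g\otimes\mathfrak m)\xrightarrow{\ \sim\ }\operatorname{Deform}_R(A),$$
*compatible with change of $R$.*
2. *One has $H^{<0}(\mathfrak g)=0$, $H^0(\mathfrak g)=\operatorname{Der}(A,A)$ and $H^1(\mathfrak g)=\pi_0\operatorname{Deform}^1(A)$. For a small extension $R'\to R$ and $B\in\operatorname{Deform}_R(A)$, there is a class in $H^2(\mathfrak g)\otimes J$ that vanishes if and only if $B$ has a prolongation.*
3. *The groupoid $\operatorname{Deform}^1(A)$ is equivalent to the groupoid of $\Im(A)$-torsors on $C(A)$. The prolongations of $B$ are the global sections of a canonical gerbe $G_B$ on $C(A)$, bound by $\Im(A\otimes J)$.*

*Proof.* (1) Filter the operad $P\otimes R$ by the powers of $\mathfrak m$, and put $G=A\otimes\operatorname{gr}R$. For $B\in\operatorname{Deform}(G)$ we have $B^w=\mathfrak m^wB+B^{w+1}$, so the filtration of $B$ is $\mathfrak m$-adic. By 2.1.2, $\operatorname{Deform}(G)=\operatorname{Deform}_R(A)$.

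Place $V$ in weight $0$. The free filtered algebra on $V$ is then $F\otimes R$. With $D_0=d\otimes1$ it is a resolution of $G$, and $\mathfrak l=\mathfrak g\otimes\mathfrak m$. Theorem 2.3.1 gives the equivalence. Compatibility with change of $R$ holds because $H_0$ is a cokernel.

(2) The assertions about $H^{\le0}$ follow from 2.4.1. Over the dual numbers, the Maurer–Cartan elements are the $1$-cocycles and the gauge group acts by adding coboundaries. This gives the assertion about $H^1$.

Write $B=H_0(F\otimes R,D)$, and lift $D$ to $\widetilde D=d+\xi$ with $\xi\in\mathfrak g^1\otimes\mathfrak m'$. Then $\omega=\widetilde D^2$ lies in $\mathfrak g^2\otimes J$, and $[d,\omega]=[\widetilde D,\omega]=0$. Changing the lift by $\eta\in\mathfrak g^1\otimes J$ changes $\omega$ by $[d,\eta]$. So $[\omega]=0$ if and only if $D$ lifts to a differential.

The gauge group over $R'$ surjects onto the gauge group over $R$. By (1), therefore, $D$ lifts to a differential if and only if $B$ has a prolongation.

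(3) By descent, the $\Im(M)$-torsors over an object $E$ of $C(A)$ are represented by the square-zero extensions of $E$ by $M$. An extension of $A$ by $A$ is the same as a first-order deformation, with $t$ acting through projection followed by inclusion. This proves the first assertion.

Consider $R$-modules $Q$ that have a finite filtration whose quotients are killed by $\mathfrak m$ and are finitely generated projective over $k$. For such $Q$, induction on the filtration shows that $(F\otimes Q,D)$ is a resolution of $B\otimes_RQ$. A short exact sequence of such modules splits over $k$. Hence

$(*)$ *the functor $B\otimes_R-$ is exact on short exact sequences of such modules.*

The ideal $\mathfrak m'$ is such an $R$-module. Put $Y=B\otimes_R\mathfrak m'$ and $M=A\otimes J$. By $(*)$ there is an exact sequence
$$0\to M\to Y\xrightarrow{\ \partial\ }B\to A\to0.\tag{2}$$

Give $R\oplus\mathfrak m'$ the product $(r,x)(r',x')=(rr',\,rx'+r'x+xx')$. It is the object of arrows of a groupoid in commutative $R$-algebras. The arrow $(r,x)$ goes from $r$ to $r+\bar x$, where $\bar x$ is the image of $x$ in $R$, and composition adds the second components. Tensoring with $B$ over $R$ gives a groupoid
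$$\Gamma=(B\oplus Y\rightrightarrows B)$$
in $C(A)$.

By (2), both $B\to A$ and $B\oplus Y\to B\times_AB$ are coverings. The isotropy group of $\Gamma$ is the pullback to $B$ of $A\oplus M$, and arrows act trivially on it by conjugation. So the stack $G_B$ of $\Gamma$-torsors is a gerbe bound by $\Im(M)$.

By descent, a $\Gamma$-torsor over $E$ is representable. Explicitly, it consists of an extension of algebras
$$0\to Y\xrightarrow{\ \iota\ }E'\to E\to0$$
and a homomorphism $\psi:E'\to B$ over $A$, such that $\psi\iota=\partial$ and $E'$ acts on the ideal $Y$ through $\psi$. The action of $\Gamma$ is $(e,y)\mapsto e+\iota y$.

It remains to compare $G_B(A)$ with the prolongations. A prolongation $B'$ gives data of this kind, with $\psi$ the reduction map. Indeed, $Y=B'\otimes_{R'}\mathfrak m'$, and this is identified with $\mathfrak m'B'$ by $(*)$ applied to $B'$.

Conversely, given $(B',\iota,\psi)\in G_B(A)$, let $x\in\mathfrak m'$ act on $B'$ by
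$$x\cdot b=\iota(\psi(b)\otimes x).$$
The identity $\psi\iota=\partial$ makes this an $R'$-module structure for which $\psi$ is linear. Since $B'$ acts on $Y$ through $\psi$, the operations of $P$ are $R'$-multilinear.

The image of $\psi$ contains $\partial Y$ and maps onto $A$, so $\psi$ is surjective. By $(*)$, it follows that $\mathfrak m'^{\,w}B'\simeq B\otimes_R\mathfrak m'^{\,w}$ for $w\ge1$, with the graded pieces required in 4.1.1. Finally, $\ker\psi=\iota(M)=JB'$. So $B'$ is a prolongation. The two constructions are mutually inverse and functorial. QED

**4.1.3. Remark.** The obstructions in (2) and (3) both come from the crossed extension (2). To see this for $\omega$, let $\pi:F_0\otimes R\to B$ be the projection and let $\pi_Y:F_0\otimes\mathfrak m'\to Y$ be the induced map. Put
$$f_0=\pi|_{F_0},\qquad f_1=-\pi_Y\xi:F_1\to Y.$$
Then $\partial f_1=f_0d$. On $F_2$ we have $\omega=\xi d+\widetilde D\xi$ and $\pi_Y\widetilde D\xi=0$. Hence $f_1d=-\epsilon\omega$. Thus $-\epsilon\omega$ is the cocycle obtained by lifting $F\to A$ to the crossed module $Y\to B$.

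For $B=A_i\in\operatorname{Deform}^i(A)$, the crossed extension is simply
$$0\to A\xrightarrow{\ t^i\ }A_i\xrightarrow{\ t\ }A_i\to A\to0.$$

**4.2. Quasi-coherent algebras.** Let $X$ be any scheme, and let $A$ be an associative algebra in $QCoh(X)$. The groupoid $\Gamma$ also defines a gerbe on $C_X(A)$, namely the inverse image of $G_B$. Over an algebra $E$ surjecting onto $A$, its sections are the extensions of $E\times_AA_i$ used in the proof of [Ga2, 4.1.2].

**Corollary.**

1. *The map $H^2(C(A),\Im(A))\to H^2(C_X(A),\Im(A))$ is injective, and the class of every such gerbe lies in its image.*
2. *If $X$ is quasi-compact and separated, then $H^\bullet(C_X(A),\Im(A))$ is the cohomology of a dg Lie algebra that governs the deformations of $A$ to all orders.*
3. *If $A$ is flat and $X$ is arbitrary, then first-order deformations are classified by $\operatorname{Ext}^1_{qc}(I_A,A)$, and $\operatorname{Ext}^2_{qc}(I_A,A)$ is a complete obstruction group.*

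*Proof.* The functor $E\mapsto(X,E)$ defines a morphism of topoi $e$ with $e_*\Im(A)=\Im(A)$. A torsor over $(X,E)$ is represented by an extension $E'\to E$, by descent and Zariski gluing. It becomes trivial over $(X,E')$. So $R^1e_*\Im(A)=0$, and the Leray spectral sequence gives (1). Parts (2) and (3) follow from 4.1.2 together with 3.2 and 3.3. QED

**4.3. Coalgebras, bialgebras and PROPs.** Let $\Pi$ be a small $k$-linear symmetric monoidal category, for instance a PROP. Let $\Phi:\Pi\to\mathcal A$ be a $k$-linear strong symmetric monoidal functor.

A *deformation* of $\Phi$ over $R$ is such a functor $\Phi_R$ to the category of $R$-modules in $\mathcal A$, with product $\otimes_R$. It is equipped with a monoidal isomorphism $\Phi_R/\mathfrak m\Phi_R\simeq\Phi$, and each of its values must satisfy the condition of 4.1.1.

For a PROP acting on a flat quasi-coherent sheaf, it suffices to impose this condition on the deformed sheaf itself. By the local criterion that sheaf is flat over $\mathcal O_X\otimes R$, and then so are its tensor powers.

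**Corollary.** *There is a dg Lie algebra $\mathfrak g$ over $k$ such that the groupoid of deformations of $\Phi$ over any test ring $R$ is $\operatorname{Del}(\mathfrak g\otimes\mathfrak m)$. Parts (2) and (3) of Theorem 4.1.2 hold for $\Phi$ as well, with $\Phi$ regarded as an algebra over the operad $P$ defined below.*

*Proof.* Let $P$ be the operad whose colours are the objects of $\Pi$, with
$$P(x_1,\dots,x_n;y)=\operatorname{Hom}_\Pi(x_1\otimes\cdots\otimes x_n,y).$$
Its algebras are the $k$-linear lax symmetric monoidal functors out of $\Pi$. So it suffices to show that every deformation of $\Phi$ as a $P$-algebra is strong.

Let $u:Z\to Z'$ be one of its product or unit constraints. Then $u$ is an isomorphism modulo $\mathfrak m$, and $Z'$ satisfies the condition of 4.1.1. In the sequence
$$(Z/\mathfrak mZ)\otimes\operatorname{gr}R\to\operatorname{gr}Z\to\operatorname{gr}Z',$$
the first map is an epimorphism and the composite is an isomorphism. Hence $\operatorname{gr}u$ is an isomorphism, and so is $u$. QED

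This applies, over any scheme and in any characteristic, to flat quasi-coherent coalgebras, bialgebras, Hopf algebras and Lie bialgebras.

**4.4. Thickenings that do not split.** Let $\mathcal O'$ be a sheaf of commutative rings on a site, let $I$ be an ideal with $I^{N+1}=0$, and put $\mathcal O=\mathcal O'/I$. Let $A$ be any associative (respectively, commutative) $\mathcal O$-algebra.

A *lifting* of $A$ is an $\mathcal O'$-algebra $B$ of the same kind, with an isomorphism $B/IB\simeq A$, such that $\operatorname{gr}_I\mathcal O'\otimes_{\mathcal O}A\to\operatorname{gr}_IB$ is an isomorphism.

**Corollary.** *The groupoid of liftings of $A$ is the Deligne groupoid of a nilpotent curved dg Lie algebra.*

*Proof.* Work with $\mathcal O'$-modules, filter the operad $I$-adically, and put $G=\operatorname{gr}_I\mathcal O'\otimes_{\mathcal O}A$. As in 4.1.2(1), the liftings form the groupoid $\operatorname{Deform}(G)$.

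Let $U^w$ be the free $\mathcal O'$-module on the sheaf of sets $G^w$. The weight components of the tensor and symmetric powers of $U$ are again free on sheaves of sets, hence flat. Arity by arity, it follows that $\operatorname{gr}F(U)$ is the free $\operatorname{gr}_I\mathcal O'$-algebra on $U/IU$, truncated to weights $\le N$. So $G$ is admissible, and 2.2.1 and 2.3.1 apply. QED

For other operads, admissibility is a real condition. Take the Lie operad over $\mathbb Z/4$, whose algebras satisfy $2[u,u]=0$. The algebra $A=\mathbb F_2x\oplus\mathbb F_2y$ whose only nonzero bracket is $[x,x]=y$ gives a $G$ that is not admissible.

**4.5. Example.** We show that the obstruction group in 4.2(3) can be strictly smaller than $\operatorname{Ext}^2(I_A,A)$ computed among all sheaves of bimodules. The natural map between these groups is injective, because quasi-coherent bimodules are closed under extensions.

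Let $k$ be a field, and form the square-zero extension
$$S=k[x,y]\oplus H^2_{(x,y)}(k[x,y]).$$
The $S$-module $Q=\operatorname{Hom}_k(S,k)$ is injective. As a $k[x,y]$-module it has $k[[x,y]]$ as a direct summand. So $H^1(U,Q)\ne0$ for $U=D(x)\cup D(y)$.

Let $S'=S\oplus Q$ be the square-zero extension. Obtain $X$ by gluing two copies of $\operatorname{Spec}S'$ along $U$, and put $A=\mathcal O_X[z]$. The bimodule $I_A$ is free of rank one. By Mayer–Vietoris, for every quasi-coherent bimodule $M$,
$$\operatorname{Ext}^2(I_A,M)=H^2(X,M)=H^1(U,M).$$

Let $c\in H^1(U,A)$ be the image of a nonzero class in $H^1(U,Q)$. If $c$ came from $\operatorname{Ext}^2_{qc}(I_A,A)$, it would vanish under some embedding $A\to M$ of quasi-coherent bimodules. But the resulting embedding $Q\to\Gamma(\operatorname{Spec}S',M)$ splits over $S$, since $Q$ is injective. So the image of $c$ in $H^1(U,M)$ is nonzero, a contradiction.

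Thus, on a non-separated scheme, quasi-coherent Ext and sheaf-theoretic Ext can differ. By 4.2(3), the obstructions to deforming a flat algebra nevertheless always lie in the smaller group.
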